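\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kbp}{K^b(\operatorname{proj}A)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{On the Silting Connectedness of Gentle Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every gentle algebra $A=kQ/I$, we decide whether irreducible mutation acts transitively on the silting objects of $\kbp$. We add infinitely many fringe points to the surface of $A$, so that silting objects become collections of disjoint arcs between fringe points. We use this to show that $A$ is silting connected unless it belongs to one of two explicit families, and that in these families there are infinitely many mutation classes. In particular, $A$ is silting connected whenever $|Q_1|\leq 2|Q_0|-3$.
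\end{abstract}
\maketitle

\section{Introduction}

This paper determines the gentle algebras for which silting mutation is transitive. (The definitions are recalled in Section \ref{prelim}.) When they introduced silting mutation, Aihara and Iyama asked for which algebras any two basic silting objects are related by a sequence of irreducible mutations \cite{AI}. Such algebras are called \emph{silting connected}. Gentle algebras include examples of both kinds: the hereditary and the derived-discrete ones are silting connected \cite{AI,BPP}, while Dugas found some which are not \cite{Du}.

We show that a gentle algebra $A=kQ/I$ fails to be silting connected in exactly two situations (Theorem \ref{main}). In the first, $Q$ has $2|Q_0|-1$ arrows and $|Q_0|-2$ cycles with full relations, and all these cycles have length two, except for at most one of length one and at most one of length three. In the second, $A$ is derived equivalent to an algebra $\Lambda_{n,r}$ with $n\geq4$. Here $\Lambda_{n,0}$ is the gentle algebra with quiver $1\rightrightarrows 2\rightrightarrows\cdots\rightrightarrows n$, and $\Lambda_{n,r}$ is obtained from it by inserting $r$ cycles of length two.

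Our construction resembles the \emph{fringing} of Br\"ustle, Douville, Mousavand, Thomas and Y\i ld\i r\i m \cite{BDMTY}. They add two fringe vertices to each maximal path of $A$. Every summand of a two-term silting object then becomes a string between fringe vertices, and compatibility becomes a single non-kissing condition. To reach all silting objects, we give each maximal path a fringe point for every integer. We do this in Section \ref{fringed}, on the surface of $A$. The gradings disappear, and compatibility becomes disjointness. Moreover, the resulting \emph{fringed surfaces} are closed under cutting along an arc, which makes an induction possible.

Section \ref{cutting} sets up this induction, and Section \ref{curves} proves a connectedness statement for curves of nonzero winding number. We treat genus zero and one in Section \ref{low}, and higher genus in Section \ref{high}. In Section \ref{exceptional} we construct invariants which separate the mutation classes in the remaining cases. Section \ref{classification} returns to algebras.

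Several ideas are borrowed. Arguing by reduction to a smaller gentle algebra follows Fu, Geng, Liu and Zhou, who proved that the \emph{two-term} silting objects of a gentle algebra are always connected \cite{FGLZ}. Silting reduction was described by cutting in \cite{CS}. Our dissections are a form of the mixed-angulations of \cite{BMQS,CHQ}, which are dual to the S-graphs of \cite{HKK}. Separating a hyperelliptic case from the case where a handle can be split off is modelled on \cite{KZ}.

Part of the second exceptional family is known. Dugas's examples are the algebras $\Lambda_{n,0}$ with $n$ even, and we use his observation that mutation preserves invariance under an automorphism. The same involution underlies the work of Chang, Haiden and Schroll on exceptional sequences \cite{CHS}. The surface of the smallest algebra in the first family is singled out in the criterion of Jin, Schroll and Wang for the existence of silting objects \cite{JSW}. The stronger property of silting-discreteness is characterized in \cite{CJSW}, and Ni has shown that derived equivalent gentle algebras need not be tilting-cotilting equivalent \cite{Ni}. We know of no earlier silting connectedness theorem for gentle algebras of arbitrary genus.

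\section{Preliminaries and Background}\label{prelim}

\subsection*{Notations and Conventions}
The field $k$ is algebraically closed, and algebras are finite dimensional and connected. Surfaces are compact and oriented. A \emph{curve} is a simple closed curve, and arcs are simple. Both avoid punctures and are taken up to isotopy. Arcs are called disjoint if their interiors are disjoint. We write $D_e$ for the Dehn twist about a curve $e$, and refer to \cite{FM} for standard facts about twists.

\subsection*{Gentle algebras and their fringes}
An algebra $A=kQ/I$ is \emph{gentle} if at most two arrows enter and at most two leave each vertex, $I$ is generated by paths of length two, and each arrow extends, on each side, to at most one path of length two in $I$ and at most one not in $I$. The \emph{fringed algebra} \cite{BDMTY} is the gentle algebra obtained by attaching new sources and sinks, with one arrow each, until every vertex of $Q$ has two incoming and two outgoing arrows. We call its maximal nonzero paths the \emph{threads} of $A$. There are
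\[\lambda=2|Q_0|-|Q_1|\geq 1\]
threads, and together they visit each vertex of $Q$ twice. Listing the vertices of $Q$ along each thread determines $A$. A \emph{full cycle} is an oriented cycle without repeated arrows, taken up to rotation, in which any two cyclically consecutive arrows compose to zero.

\begin{definition}
For $n\geq1$ and $r\geq0$, let $\Lambda_{n,r}$ be the gentle algebra with threads
\[(1,\dots,n-1,\;n,n+1,\dots,n+r)\quad\text{and}\quad(1,\dots,n-1,\;n+r,\dots,n+1,n).\]
\end{definition}

\subsection*{Silting mutation}
An object $T$ of $\kbp$ is \emph{silting} if it generates $\kbp$ as a thick subcategory and $\operatorname{Hom}(T,T[i])=0$ for $i>0$. An irreducible mutation replaces one indecomposable summand by the cone of its minimal left approximation by the other summands, or dually. Let $G(A)$ be the graph of basic silting objects, two being adjacent if they share all but one indecomposable summand.

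Adjacent objects are related by iterated irreducible mutation. Indeed, the silting objects containing $U$ correspond to the silting objects of $\kbp/\operatorname{thick}U$, whose shift functor is given by left mutation \cite[Section 3]{IY}. If this quotient has an indecomposable silting object, all its basic silting objects are shifts of that one \cite[Theorem 2.26]{AI}. So the components of $G(A)$ are the mutation classes.

\subsection*{The surface of a gentle algebra}
We recall the model of \cite{OPS,APS}. The surface $S_A$ has $\lambda$ $\circ$-points and $\lambda$ $\bullet$-points alternating along its boundary, and one puncture for each full cycle. An \emph{admissible dissection} is a set of disjoint arcs between $\circ$-points cutting $S_A$ into discs, each containing exactly one $\bullet$-point or puncture. There is an admissible dissection $\Delta_A$, indexed by $Q_0$, in which the ordered lists of ends at the $\circ$-points are the threads. A full cycle of length $j$ gives a punctured $j$-gon of $\Delta_A$. We orient the boundary so that morphisms between projectives go from earlier ends to later ends.

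An arc is homotopic to a reduced walk in $\Delta_A$. This determines a string complex up to shift, with one indecomposable projective for each step. The cohomological degree goes up by one when the walk turns from an earlier end to a later end, and down by one otherwise. A \emph{grading} of the arc is a choice of the shift. The \emph{height} of an end of a graded arc is minus the degree of the projective at that end.

\begin{theorem}[\cite{OPS,APS,CS}]\label{model}
Summing string complexes gives a bijection from the graded admissible dissections in which the heights weakly increase along the ends at each $\circ$-point to the basic silting objects of $\kbp$. If the heights are constant at each $\circ$-point, the object is tilting, and its endomorphism algebra is the gentle algebra whose threads are the lists of ends.
\end{theorem}

\subsection*{Arcs and curves}
The next lemma is the usual surgery argument \cite{Hat}.

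\begin{lemma}\label{surgery}
Let $B,X_1,\dots,X_r$ be disjoint boundary intervals, boundary components or punctures of a connected surface. Consider arcs from $B$ to the targets $X_i$, with ends free to slide. Any two are joined by a sequence of such arcs in which consecutive terms are disjoint. If $r\geq2$, consecutive terms can also be required to have different targets.
\end{lemma}

\begin{proof}
Given $\alpha$ and $\beta$, follow $\beta$ from $B$ until it first meets $\alpha$, and then run beside $\alpha$ to its target. The new arc is disjoint from $\alpha$ and meets $\beta$ fewer times than $\alpha$ does. This proves the first claim. If two disjoint arcs have the same target, each complementary region touches $B$, so some arc to another target is disjoint from both.
\end{proof}

\begin{theorem}\label{topology}
Let $S$ be a connected surface of genus $g$, possibly with punctures.
\begin{enumerate}
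\item Let $g=1$, and fix two points on one boundary component. Any two nonseparating arcs between these points are joined by a sequence of such arcs in which consecutive terms are disjoint with nonseparating union.
\item Any two nonseparating curves are joined by a sequence of such curves in which consecutive terms meet exactly once if $g=1$, and are disjoint with nonseparating union if $g\geq2$.
\end{enumerate}
\end{theorem}

Part (1) is a case of Harer's theorem on nonseparating arc systems \cite{Har,Wah}. Part (2) follows from the connectedness of the complex of cut systems \cite{Waj}.

\section{Fringed Surfaces}\label{fringed}

\begin{definition}
A \emph{fringed surface} is a connected surface $\Sigma$ together with:
\begin{itemize}
\item a finite set of $\lambda\geq1$ \emph{limit points} on the boundary;
\item a set of \emph{fringe points} on the rest of the boundary, meeting every boundary component, which accumulates at each limit point from both sides and nowhere else;
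\item a finite set of interior \emph{punctures};
\item a line field on the complement of the limit points and punctures, transverse to the boundary at the fringe points.
\end{itemize}
These data are required to satisfy (F1) and (F2) below.
\end{definition}

An oriented curve, or an oriented arc between fringe points, has a \emph{winding number} $w\in\Z$ relative to the line field. Arcs are taken tangent to the line field at their ends. We count half-turns, so that the boundary of a small disc has $w=2$. A \emph{hole} is a puncture or a boundary component. Its \emph{charge} is $\kappa=w(e)-2$, where $e$ encircles the hole and has it on its left. The hole is \emph{charged} if $\kappa\ne0$. A \emph{segment} is a boundary interval between consecutive fringe points. We require:
\begin{enumerate}[(F1)]
\item The arc parallel to any segment has winding number zero.
\item Every puncture has charge at least $-1$.
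\end{enumerate}

The limit points cut the boundary into $\lambda$ open intervals, called \emph{lines}, and some circles, called \emph{rings}. The fringe points of a line are indexed by $\Z$, increasing in the direction of the boundary, and we use the words height, above and below accordingly. If $\Sigma$ has genus $g$ and $h$ holes, its \emph{rank} is $2g+h+\lambda-2$.

Let $R$ be a subsurface bounded by curves, arcs and segments, with $j$ corners at fringe points. The Poincar\'e--Hopf formula reads
\begin{equation}\label{PH}
\sum_{e\subset\partial R}w(e)=2\chi(R)-j+\sum_{\text{punctures in }R}\kappa ,
\end{equation}
where $R$ lies to the left of each $e$ and the punctures are filled in to compute $\chi$. Hence the charges of all holes sum to $4g-4$, and a ring with $m$ segments has charge $-m-2$. In particular, rings are charged. Sliding a curve over a hole changes its winding number by $\pm\kappa$, the sign depending on the side from which the hole is reached. We also use the standard formula
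\begin{equation}\label{twist}
w(D_e c)=w(c)\pm(c\cdot e)\,w(e),
\end{equation}
where $c\cdot e$ is the algebraic intersection number.

A curve is \emph{active} if it is nonseparating and $w\neq0$. We call $\Sigma$ \emph{null} if $g\geq1$ and there is no active curve. By sliding, a null surface has no charged hole. It also has genus one, since by \eqref{PH} the three boundary curves of a pair of pants cannot all have $w=0$.

\begin{definition}
An arc between fringe points is \emph{level} if its winding number is zero. A \emph{dissection} of $\Sigma$ is a set of disjoint level arcs cutting $\Sigma$ into discs, each containing exactly one limit point or puncture. The graph $G(\Sigma)$ has the dissections as vertices, two being adjacent if they share all but one arc. We write $T\sim T'$ if $T$ and $T'$ lie in the same component.
\end{definition}

The number of arcs in a dissection is the rank of $\Sigma$.

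Let $A$ be gentle. Regard the $\bullet$-points of $S_A$ as limit points, and add fringe points so that each $\circ$-point has height $0$ on its line. Choose a line field making all segments and all arcs of $\Delta_A$ level. It exists and is unique up to homotopy, since each disc of $\Delta_A$, with its $\bullet$-point or puncture removed, retracts onto its sides. A full cycle of length $j$ gives a puncture of charge $j-2$. We obtain a fringed surface $\Sigma_A$ without rings.

\begin{proposition}\label{dictionary}
The graphs $G(A)$ and $G(\Sigma_A)$ are isomorphic.
\end{proposition}

\begin{proof}
Consider an arc of $\Sigma_A$ from height $h$ to height $h'$. It is homotopic to a walk which follows segments to height $0$, then arcs of $\Delta_A$, then segments to height $h'$. Each turn at a fringe point contributes one half-turn to $w$, with a sign recording whether it passes from an earlier end to a later one or the reverse. Thus $\pm w=-h+(d'-d)+h'$, where $d$ and $d'$ are the degrees at the two ends of the string complex. So the arc is level exactly when $h,h'$ are the heights of a grading.

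Disjoint graded arcs remain disjoint, when their ends are moved to their heights, exactly when these heights weakly increase at each $\circ$-point. Now apply Theorem \ref{model}.
\end{proof}

The heights $0$ and $1$ on a line play the roles of the fringe sink and the fringe source of the corresponding thread. Thus the arcs of $P_v$ and $P_v[1]$ end where the corresponding long strings of \cite{BDMTY} do.

Suppose that $\lambda=2$ and that there are no rings or punctures. A dissection $\alpha_1,\dots,\alpha_n$ is \emph{symmetric} if every arc joins the two lines, and the ends appear in the same order and with the same differences of heights on both lines. If the order is the same, let $c_i$ be the curve formed by $\alpha_i$, $\alpha_{i+1}$ and the two boundary intervals between their ends. Counting turns as above shows that $\pm w(c_i)$ is the difference of the lengths of these intervals. So the condition on heights says that all $w(c_i)$ vanish.

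\begin{definition}
A fringed surface is \emph{exceptional} if it is of one of two kinds.
\begin{enumerate}
\item An \emph{exceptional torus} has $g=1$ and $\lambda=1$. Either it has no charged hole, or it has exactly two, whose charges $\pm\kappa$ divide the winding number of every nonseparating curve.
\item A \emph{hyperelliptic} surface has $\lambda=2$, no rings and no charged punctures. After its punctures are forgotten, it has a symmetric dissection with at least four arcs.
\end{enumerate}
\end{definition}

Forgetting an uncharged puncture makes sense because the line field extends over it.

\begin{theorem}\label{surfaces}
If $\Sigma$ is not exceptional, then $G(\Sigma)$ is nonempty and connected.
\end{theorem}

The proof is by induction on the rank, and occupies Sections \ref{cutting} to \ref{high}.

\section{Cutting and shifting}\label{cutting}

Let $U$ be a set of disjoint level arcs, and let $\Sigma_U$ be the result of cutting along them. We regard the two copies of each arc as segments. Since the arcs are level, (F1) persists, so each component of $\Sigma_U$ which contains a limit point is a fringed surface. The dissections containing $U$ are obtained by choosing a dissection of each component. Every line of $\Sigma_U$ coincides, far enough up, with exactly one line of $\Sigma$.

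The \emph{shift} $\alpha[1]$ of a level arc is obtained by moving both ends one step forward along the boundary. The two changes in winding number cancel, so the shift is an automorphism of $G(\Sigma)$. The shift in $\Sigma_U$ differs from the shift in $\Sigma$, because it carries ends along the arcs of $U$.

We use three kinds of level arcs.

A \emph{bridge} joins a line to a different line or to a ring. Any such arc becomes level after moving an end along its line.

A \emph{loop} has both ends on one line, and its \emph{span} is the difference of their heights. Let $c$ be a curve with nonzero winding number, oriented so that $m=w(c)>0$. Call its left side \emph{inner} and its right side \emph{outer}. A \emph{tether} of $c$ is an arc $t$ from a line to the outer side of $c$, otherwise disjoint from $c$. Going out along $t$, around $c$, and back gives a loop, denoted $(c,t)$. By \eqref{PH}, it is level exactly when its span is $m-1$. Every level loop arises in this way, and cutting along it creates a ring of charge $-m-2$. We call the loop active if $c$ is active.

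A \emph{cap} is a level loop $(c,t)$ for which $c$ encircles a single puncture. By (F2), every arc from a line to a puncture gives a cap.

Bridges and caps are together called \emph{spokes}. For a bridge or a loop, the level representatives of the underlying arc form a single orbit under the shift. Suppose that two underlying arcs are disjoint and share no ring, and that the ends of the second lie above those of the first on each line they share. Shifting the second far up then gives disjoint level representatives. We use this without further comment.

\begin{lemma}\label{exist}
$G(\Sigma)$ is nonempty unless $\Sigma$ is null and $\lambda=1$.
\end{lemma}

\begin{proof}
This is a version of the criterion in \cite{JSW}. We use induction on the rank. If there is an active curve, cut along an active loop. The result has a ring, so it is not null. If $\Sigma$ is null and $\lambda\geq2$, cut along a nonseparating bridge, which preserves $\lambda$. If $g=0$ and the rank is positive, cut along a spoke. Each component is a fringed surface of genus zero or the punctured disc inside a cap. In rank zero, the empty set is a dissection.
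\end{proof}

\begin{lemma}\label{spokes}
Let $T$ be a dissection.
\begin{enumerate}
\item The union of the lines, the rings and the arcs of $T$ is connected.
\item If $\Sigma$ has a puncture, then $T\sim T'$ for some $T'$ containing a cap.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The complement of the limit points and punctures retracts onto this union.

(2) Some $\alpha\in T$ lies between a punctured disc and a disc with a limit point. Glue these discs along $\alpha$, and shift $\alpha$ in the resulting disc until both ends lie far up on a line of $\Sigma$.
\end{proof}

\begin{proposition}\label{shift}
$T\sim T[1]$ for every dissection $T$.
\end{proposition}

\begin{proof}
Since the shift is an automorphism, we may replace $T$ by any dissection in its component.

Suppose first that $\Sigma$ has genus one, one hole and one line. Then $T$ consists of two loops $\alpha,\beta$ with interleaved ends. In $\Sigma_\alpha$ the arc $\beta$ is a bridge, and shifting it there makes its span positive. Doing the same for $\alpha$, we may assume that both spans are positive. Let the heights be $a_1\leq b_1\leq a_2\leq b_2$, where the $a_i$ belong to $\alpha$. If $b_1<a_2$, then $\{\alpha,\beta[1]\}$ is a dissection. If $b_1=a_2$, then $\{\alpha[1],\beta\}$ is one. In either case $T\sim T[1]$.

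In general we use induction on the rank. By Lemma \ref{spokes}, we may assume either that $T$ contains a spoke, or that there is just one hole and one line. In the first case let $U$ consist of that spoke. In the second, if $T$ is not empty, let $U$ consist of two loops of $T$ with interleaved ends. All copies of arcs of $U$ in $\Sigma_U$, other than the inside of a cap, lie on lines.

Let $V_j$ be the $j$-th shift of $T\setminus U$ in $\Sigma_U$. By induction, $T\sim U\cup V_j$ for all $j$. For $j\gg0$, the ends of $V_j$ lie far above $U$ or on rings which $U$ does not meet, and $V_{j+1}=V_j[1]$. Then
\[U\cup V_j\;\sim\; U\cup V_{j+1}\;\sim\; U[1]\cup V_{j+1}=(U\cup V_j)[1].\]
The second step changes one arc if $U$ is a spoke. Otherwise it is the case already treated, applied to the surface cut along $V_{j+1}$.
\end{proof}

Suppose that some dissection contains the level arc $\alpha$, and that all such dissections lie in one component of $G(\Sigma)$. We then denote this component by $K(\alpha)$. By Proposition \ref{shift}, it depends only on the shift orbit of $\alpha$. If $K(\alpha)$ and $K(\beta)$ are defined and one dissection contains shifts of both arcs, then $K(\alpha)=K(\beta)$.

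We call a component of $G(\Sigma)$ \emph{active} if one of its dissections contains an active loop.

\begin{corollary}\label{clear}
Let $T$ be a dissection.
\begin{enumerate}
\item Let $U\subseteq T$, and let $\Sigma'$ be a component of $\Sigma_U$ with a limit point. If the dissection induced on $\Sigma'$ lies in an active component of $G(\Sigma')$, then $T$ lies in an active component of $G(\Sigma)$.
\item $T\sim U\cup V$, where $\Sigma_U$ consists of punctured discs and one fringed surface $\Sigma'$ without rings or punctures. This surface has the same genus and number of lines as $\Sigma$, and $V$ is a dissection of it whose arcs end far up on lines of $\Sigma$.
\item If $\lambda=1$ and $g\geq1$, every component of $G(\Sigma)$ is active.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Shift in $\Sigma'$ until both ends of the active loop lie far up on a line of $\Sigma$, and apply Proposition \ref{shift}.

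(2) Using Lemma \ref{spokes} repeatedly, cut along bridges to rings and along caps until no rings or punctures remain. Then shift the other arcs far up.

(3) In (2), all arcs of $V$ are loops, and one of them is nonseparating.
\end{proof}

\begin{lemma}\label{crossing}
Let $g=1$, and let $c,c'$ be active curves meeting once. Let $t$ be an arc from a line to the crossing point, otherwise disjoint from $c\cup c'$, which arrives on the outer side of both curves. Then some dissection contains shifts of $(c,t)$ and $(c',t)$.
\end{lemma}

\begin{proof}
Dragging the crossing point along $t$ gives disjoint loops with interleaved ends. Give them the required spans, placing the two middle ends at the same height. Cutting along both leaves a connected surface of genus zero, so Lemma \ref{exist} applies.
\end{proof}

Such an arc $t$ always exists, because the complement of $c\cup c'$ is connected.

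\section{Active curves}\label{curves}

This section involves only a connected surface with holes and a line field.

\begin{proposition}\label{active}
Any two active curves are joined by a sequence of active curves in which consecutive terms meet exactly once.
\end{proposition}

\begin{proof}
Call active curves equivalent if they are so joined. Disjoint active curves $c,c'$ are equivalent: some curve meets each of them once, and by \eqref{twist} either this curve or its twist about $c$ is active. We now distinguish three cases.

\emph{Genus one, no charged hole.} The winding number of a nonseparating curve is a linear function of its homology class in the closed torus. We may assume that this function is nonzero. If $z$ is nonseparating and $w(z)=0$, every curve meeting $z$ once is therefore active. Apply Lemma \ref{surgery} to the surface cut along $z$, with $B$ and $X_1$ the two copies of a small interval of $z$. It joins any two curves meeting $z$ once by a sequence of such curves in which consecutive terms meet at most once. So these curves are all equivalent, and every inactive term of a sequence from Theorem \ref{topology}(2) can be bypassed.

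\emph{Genus one, with a charged hole.} The charges sum to zero, so there are at least two charged holes. For $z$ nonseparating, let $S(z)$ be the set of active curves which can be made disjoint from $z$. It is nonempty, by sliding. We claim that it lies in one equivalence class. This is clear if $z$ is active, so assume that $w(z)=0$.

For an arc $s$ from the left side of $z$ to a charged hole, let $z_s$ be the active curve obtained by sliding $z$ along $s$ over that hole. Any member of $S(z)$ bounds, together with the left side of $z$, an annulus of nonzero total charge. It is therefore disjoint from some $z_s$. By Lemma \ref{surgery}, it remains to compare $z_s$ and $z_{s'}$ when $s,s'$ are disjoint and have different targets. Choose $y$ meeting $z$ once and missing $s\cup s'$. Push $y$ across $s$ and its target to get another such curve $y'$. Their winding numbers differ by a nonzero charge, so one of them is active. It meets each of $z_s$ and $z_{s'}$ once, which proves the claim.

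Now let $a,b$ meet once, and join their crossing point to a charged hole. Sliding either curve, or both, over the hole along this arc leaves them meeting once. So some member of $S(a)$ meets some member of $S(b)$ once. Theorem \ref{topology}(2) finishes this case.

\emph{Genus at least two.} For $z$ nonseparating, let $S(z)$ now be the set of active curves of the surface cut along $z$. That surface has holes of charges $\pm w(z)-2$, so $S(z)$ is nonempty. By induction on the genus, $S(z)$ lies in one class, and this class contains $z$ if $z$ is active.

Let $z,z'$ be disjoint with nonseparating union. If either is active, the classes of $S(z)$ and $S(z')$ agree. If neither is, the third boundary curve of a pair of pants bounded by $z$ and $z'$ has $w=\pm2$, and it lies in $S(z)\cap S(z')$. We conclude by Theorem \ref{topology}(2).
\end{proof}

\section{Surfaces of genus zero and one}\label{low}

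\begin{proposition}\label{zero}
If $g=0$, then $G(\Sigma)$ is connected.
\end{proposition}

\begin{proof}
Fix a line $L$, and take as targets the other lines, the rings and the punctures. If there are none, the rank is zero. Otherwise, by Lemma \ref{spokes}, every component contains a dissection with a spoke starting on $L$. By induction, $K(\alpha)$ is defined for each such spoke.

Consider two disjoint spokes with different targets. After cutting along one, the other is still a spoke, so by Lemma \ref{exist} they lie in a common dissection. If there are at least two targets, Lemma \ref{surgery} now gives the result.

If there is one target, then either the rank is one and $G(\Sigma)$ is a complete graph, or $\Sigma$ is an annulus with a line on each boundary component. The bridges of this annulus are indexed, up to shift, by their twisting in $\Z$. Consecutive ones meet both lines in the same order, and so form a dissection.
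\end{proof}

In the rest of this section $g=1$. By Lemma \ref{exist} and Proposition \ref{zero}, $K(c,t)$ is defined for every active loop.

\subsection{At least two lines}

\begin{proposition}\label{two}
If $g=1$, $\lambda\geq2$ and $\Sigma$ is not hyperelliptic, then $G(\Sigma)$ is connected.
\end{proposition}

\begin{proof}
\emph{Case 1: two lines $L,L'$ lie on the same boundary component.} Cutting along a nonseparating bridge $\zeta$ from $L$ to $L'$ gives genus zero, so $K(\zeta)$ is defined. Two disjoint such bridges with nonseparating union have interleaved ends, since otherwise the second would separate the planar surface obtained by cutting the first. So they meet $L$ and $L'$ in the same order, and lie in a common dissection. By Theorem \ref{topology}(1), all the $K(\zeta)$ agree.

Let $T$ be a dissection and let $\alpha\in T$ be nonseparating. The surface $\Sigma_\alpha$ has genus zero or falls under Case 1, so $G(\Sigma_\alpha)$ is connected by induction. It suffices to find a bridge $\zeta$ of $\Sigma_\alpha$ which ends far up on $L$ and $L'$, does not separate $\Sigma$, and leaves only components of genus zero. If $\zeta$ can be chosen not to separate $\Sigma_\alpha$, we do so. Otherwise $\Sigma_\alpha$ is planar and both ends lie on one boundary component. The two copies of $\alpha$ then lie on different boundary components, and we route $\zeta$ so as to separate them.

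\emph{Case 2: $\lambda\geq3$, and all lines lie on different boundary components.} Fix a line $L$. By Case 1, $K(\alpha)$ is defined for each bridge $\alpha$ from $L$ to another line. Disjoint such bridges with different targets have nonseparating union, so they lie in a common dissection. By Lemma \ref{surgery}, all these $K(\alpha)$ agree. Every component contains such a bridge, by Corollary \ref{clear}(2) and Lemma \ref{spokes}(1).

\emph{Case 3: there are exactly two lines $L,L'$, on different boundary components $P,P'$.} Suppose that $\Sigma$ is null, and forget its punctures. Choose four arcs which meet $L$ and $L'$ in the same order and cut the surface into two discs. The curves $c_i$ are nonseparating, so they have $w=0$, and $\Sigma$ is hyperelliptic. We may thus assume that $\Sigma$ is not null.

By Case 1, $K(\alpha)$ is defined for each bridge $\alpha$ from $L$ to $L'$. Let $c$ be active, with disjoint tethers $t,t'$ starting on $L,L'$ respectively. A bridge $\alpha$ running beside $t$, $c$ and $t'$ gives $K(c,t)=K(\alpha)=K(c,t')$. By Lemma \ref{surgery}, with $B$ the outer side of $c$, the component $K(c,t)$ is independent of $t$. By Lemma \ref{crossing} and Proposition \ref{active}, there is only one active component.

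By Corollary \ref{clear}(2), every component is $K(\alpha)$ for some bridge $\alpha$ from $L$ to $L'$. If $\Sigma_\alpha$ is not null, this component is active by Corollary \ref{clear}(1). Suppose that $\Sigma_\alpha$ is null. Then $P$ is charged, for otherwise no hole would be charged and $\Sigma$ would be null. Choose a nonseparating bridge $\beta$ of $\Sigma_\alpha$ ending far up on $L$ and $L'$, so that $K(\alpha)=K(\beta)$. Take a curve which misses $\beta$ and meets $\alpha$ once. Sliding it along $\alpha$ over $P$ shows that its winding number is plus or minus the charge of $P$. So $\Sigma_\beta$ is not null, and $K(\beta)$ is active.
\end{proof}

\subsection{One line}\label{oneline}
Let $\lambda=1$. Let $P$ be the boundary component containing the line $L$, and let $D$ be the twist about $P$. Collapsing each boundary component to a point gives a torus $E=\R^2/\Z^2$. We arrange that $P$ becomes $0$, and that $L$ corresponds to the directions in $(0,2\pi)$ at $0$. The lifts to $\R^2$ of an active curve $c$ stay at bounded distance from parallel straight lines. Let $\nu(c)\in\R/2\pi\Z$ be their normal direction pointing to the inner side of $c$.

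The lift through the origin of an active loop $\gamma=(c,t)$ consists of two rays, leaving at angles in $(0,2\pi)$. Follow the argument continuously along each ray to infinity. For rays which do not cross, the limits come in the same weak order as the initial angles, and they differ by at most $2\pi$. The two limits for $\gamma$ therefore differ by $\pi$. Let $\theta(\gamma)\in\R$ be their mean. It is a lift of $\nu(c)$. It does not change when $t$ slides over a hole other than $P$, and $D$ changes it by $\pm2\pi$.

The four rays of two disjoint active loops do not cross. Their limits thus lie in an interval of length $2\pi$, and we get
\begin{equation}\label{theta}
|\theta(\gamma)-\theta(\gamma')|\leq\pi\qquad\text{for disjoint active loops }\gamma,\gamma'.
\end{equation}

\begin{proposition}\label{one}
Let $g=1$ and $\lambda=1$, and let $(c,t)$ be an active loop.
\begin{enumerate}
\item Every component of $G(\Sigma)$ is $K(c,D^jt)$ for some $j\in\Z$.
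\item If $\Sigma$ is not exceptional, then $G(\Sigma)$ is connected.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that $t'$ is obtained by sliding $t$ over one puncture or ring. Let $\alpha$ be the spoke to this hole lying between $t$ and $t'$. Each of the two loops lies in a dissection with $\alpha$, and in $\Sigma_\alpha$ they are shifts of each other. Proposition \ref{shift} gives $K(c,t)=K(c,t')$.

Two disjoint tethers $t,t'$ divide the planar surface obtained by cutting along $c$ into two regions. One contains the inner side of $c$. The holes in the other region are punctures and rings. Sliding $t$ over them one at a time gives $t'$ if this region avoids the limit point, and $D^{\pm1}t'$ if it contains it. By Lemma \ref{surgery}, any two tethers of $c$ differ by slides and a power of $D$. That power is determined by $\theta$. We may therefore write $K(c;\theta)$ for $K(c,t)$, where $\theta$ ranges over all lifts of $\nu(c)$.

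Let $c,c'$ be active and meet once. Apply Lemma \ref{crossing} to the arcs $D^jt$, and use \eqref{theta}. We obtain
\begin{equation}\label{step}
K(c;\theta)=K(c';\theta')\qquad\text{whenever }|\theta-\theta'|<\pi .
\end{equation}
Now (1) follows from Proposition \ref{active} and Corollary \ref{clear}(3).

(2) We first find a disc $B\subset E$ of total charge $\kappa\neq0$, and a nonseparating curve $a$ outside $B$ with $\kappa\nmid w(a)$. If some nonzero charge fails to divide the winding number of some nonseparating curve, a small disc about that hole will do. Otherwise, since each charge is a difference of two such winding numbers, all nonzero charges have the same absolute value $u$. As $\Sigma$ is not exceptional, there are at least three of them. Let $B$ contain two of the same sign and no other hole, so that $\kappa=\pm2u$. Sliding over a third if necessary gives $a$.

Choose $b$ outside $B$ meeting $a$ once. After twisting about $a$ if necessary, $\kappa\nmid w(b)$. The disc can be reached from either side of either curve in the complement of $a\cup b$. By repeated slides over $B$, we may therefore assume that $0<w(a),w(b)<|\kappa|$.

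Now slide both curves over $B$ from the appropriate quadrant at their crossing. This gives curves $a',b'$ with winding numbers $w(a)-|\kappa|$ and $w(b)-|\kappa|$, which are negative. Each of $a,a'$ meets each of $b,b'$ once. Since $\nu(a')=\nu(a)+\pi$ and $\nu(b')=\nu(b)+\pi$, applying \eqref{step} along $a,b,a',b',a$ gives $K(a;\theta)=K(a;\theta+2\pi)$. By (1), there is only one component.
\end{proof}

A null surface with $\lambda=1$ is exceptional, so Theorem \ref{surfaces} is now proved for $g\leq1$.

\section{Surfaces of higher genus}\label{high}

Let $g\geq2$, and assume Theorem \ref{surfaces} in smaller rank. We show that there is only one active component, and that every component is active unless $\Sigma$ is hyperelliptic.

\subsection{Uniqueness of the active component}

\begin{lemma}\label{neighbour}
Let $c,d$ be disjoint active curves with nonseparating union. Let $t,t'$ be equal or disjoint tethers of $c$ which miss $d$. Then $d$ has a tether $s$ such that, up to shifts, $(d,s)$ lies in a dissection with $(c,t)$ and in a dissection with $(c,t')$.
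\end{lemma}

\begin{proof}
The complement of $c\cup d$ is connected. So the region of the complement of $c\cup d\cup t\cup t'$ on the outer side of $d$ is adjacent to $t$ or $t'$. Following that tether to a line gives $s$. Cutting along $(d,s)$ and either loop around $c$ leaves a connected surface with rings, and Lemma \ref{exist} applies.
\end{proof}

\begin{lemma}\label{star}
$K(\gamma)$ is defined for every active loop $\gamma=(c,t)$.
\end{lemma}

\begin{proof}
Let $m=|w(c)|$. The surface $\Sigma_\gamma$ has a ring of charge $-m-2$, so it is neither null nor hyperelliptic. Call $\gamma$ \emph{good} if $\Sigma_\gamma$ is not an exceptional torus. For good loops the lemma holds by induction. If $\gamma$ is not good, then $m+2$ divides the winding number of every nonseparating curve of $\Sigma_\gamma$.

Suppose that $\gamma$ is not good. Choose an active loop $(d,s)$ of $\Sigma_\gamma$, and put $m'=|w(d)|$, so that $m'\geq m+2$. Let $D$ be the twist about the boundary component of $\Sigma_\gamma$ containing the line. Let $\delta_j=(d,D^js)$, with its ends far up, so that it is also a loop of $\Sigma$. Each $\delta_j$ is good, because $c$ is nonseparating in $\Sigma_{\delta_j}$ and $m'+2\nmid m$. By Proposition \ref{one}(1), every dissection containing $\gamma$ lies in some $K(\delta_j)$. It remains to show that $K(\delta_j)=K(\delta_{j+1})$.

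In $\Sigma_\gamma$, join the ring created by $\gamma$ to the inner side of $d$, by an arc which misses $s$ and the support of $D$. Together with this arc, the ring and $d$ span a pair of pants. Let $e$ be its third boundary curve. By \eqref{PH},
\[|w(e)|=m+m'+2.\]
The union $d\cup e$ does not separate $\Sigma$. The tethers $D^js$ and $D^{j+1}s$ can be made disjoint, and they miss $e$. By Lemma \ref{neighbour}, some loop $\varepsilon$ around $e$ shares a dissection with each of $\delta_j$ and $\delta_{j+1}$. It is good, because $d$ is nonseparating in $\Sigma_\varepsilon$ and $m+m'+4\nmid m'$. Hence $K(\delta_j)=K(\varepsilon)=K(\delta_{j+1})$.
\end{proof}

\begin{proposition}\label{unique}
There is exactly one active component.
\end{proposition}

\begin{proof}
We first show that $K(c,t)$ is independent of $t$. By Lemma \ref{surgery}, it suffices to compare disjoint tethers $t,t'$. Let $R$ be the complement of $c\cup t\cup t'$. If $R$ is disconnected, one of its components has positive genus. A tether passing over a handle of that component is disjoint from $t$ and $t'$, and gives a connected complement with each of them. So we may assume that $R$ is connected.

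Since $g\geq2$, there is a curve $d$ in $R$ such that $c\cup d$ is nonseparating. The inner side of $c$ is a charged hole of $R$. Sliding over it if necessary, we may take $d$ to be active. Lemmas \ref{neighbour} and \ref{star} give $K(c,t)=K(c,t')$. We denote this component by $K(c)$.

By Lemma \ref{neighbour}, $K(c)=K(d)$ whenever $c,d$ are disjoint and active with nonseparating union. Now let $c,c'$ be active and meet once. The complement of a neighbourhood of $c\cup c'$ has positive genus and, by \eqref{PH}, a hole of charge $-4$. It therefore contains an active curve $d$, and $K(c)=K(d)=K(c')$. Proposition \ref{active} completes the proof.
\end{proof}

\subsection{Components without active loops}

\begin{proposition}\label{inactive}
If some component of $G(\Sigma)$ is not active, then $\Sigma$ is hyperelliptic.
\end{proposition}

\begin{proof}
Let $T$ lie in such a component. By Corollary \ref{clear}(3), $\lambda\geq2$. By induction and Corollary \ref{clear}(1), we have:
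\begin{itemize}
\item[$(*)$] If $\alpha$ is a nonseparating arc of a dissection in this component, then $\Sigma_\alpha$ is null or hyperelliptic.
\end{itemize}

Suppose that $\lambda\geq3$, and let $\alpha\in T$ be nonseparating. Then $\Sigma_\alpha$ is null, so it has genus one and no rings. Thus $\alpha$ splits a boundary component $P$ into uncharged components $P_1,P_2$, both containing lines. Let $\beta$ be any bridge of $\Sigma_\alpha$ from $P_1$ to $P_2$ with its ends far up. It lies in a dissection of $\Sigma_\alpha$, and $G(\Sigma_\alpha)$ is connected. By $(*)$, $\Sigma_\beta$ is null, so the two curves formed by $\beta$ and an interval of $P$ have winding number $\pm2$.

Let $e$ be the curve parallel to $P_1$. It meets $\beta$ once and has $w(e)=\pm2$. The previous paragraph applies equally to each bridge $D_e^j\beta$, and for large $j$ this contradicts \eqref{twist}. Hence $\lambda=2$.

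Replace $T$ by $U\cup V$ as in Corollary \ref{clear}(2). Cutting along a nonseparating arc of $V$ preserves all rings and punctures of $\Sigma$. By $(*)$, there are no rings and no charged punctures. A cap around an uncharged puncture becomes parallel to a segment when the puncture is forgotten. So $\Sigma'$ is just $\Sigma$ with its punctures forgotten. It has rank at least five, and it suffices to prove that $V$ is symmetric.

No dissection in the component of $V$ in $G(\Sigma')$ contains a loop. Indeed, active loops are excluded by Corollary \ref{clear}(1). A separating loop would leave one limit point on each side and positive genus on some side. This is excluded by parts (3) and (1) of the same corollary.

So in this component every arc joins the two lines. Define the \emph{gap} of an end to be the difference in height to the next end above it, or $\infty$ if there is none. Suppose that the two ends of an arc have gaps $x<y$. Shift this arc $x+1$ times in the surface cut along the other arcs. One end travels along another arc and changes lines, while the other end stays on its line. The result is a loop, which is impossible. Thus, throughout the component, the two ends of each arc have equal gaps.

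In particular, the same arc is topmost on both lines. Suppose that the top $i$ arcs are the same, in the same order, on both lines. Shift them up by one, one at a time, starting from the top. This changes exactly two gaps, those of the $(i+1)$-st ends on the two lines. Since the equality of gaps holds both before and after, these two ends belong to the same arc. By induction the two orders agree, and the equality of gaps says that $V$ is symmetric.
\end{proof}

Together with Lemma \ref{exist}, Propositions \ref{unique} and \ref{inactive} finish the proof of Theorem \ref{surfaces}.

\section{The exceptional surfaces}\label{exceptional}

\begin{theorem}\label{infinite}
Let $\Sigma$ be exceptional and without rings. If $G(\Sigma)$ is nonempty, it has infinitely many components.
\end{theorem}

We treat the two kinds of exceptional surface in turn.

\begin{proof}[Proof for exceptional tori]
We use the notation of Subsection \ref{oneline}. We will assign to each active curve $c$ a lift $\phi(c)\in\R$ of $\nu(c)$, in such a way that
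\begin{equation}\label{phi}
|\phi(c)-\phi(c')|<\pi\qquad\text{if $c$ and $c'$ meet at most once.}
\end{equation}
Grant this, and consider the integer $(\theta(c,t)-\phi(c))/2\pi$. The curves of two disjoint loops meet at most once. By \eqref{theta} and \eqref{phi}, the integer is therefore the same for all active loops of a dissection. Every dissection has at least two active loops, since its arcs are loops and span $H_1(E)$. So adjacent dissections share an active loop, and the integer is constant on components. It takes all values on the components $K(c,D^jt)$.

To construct $\phi$, extend the line field over the uncharged holes, and compare it with a constant line field on $E$. The difference is an integral cohomology class $\omega$ on the complement of the charged holes. A nonseparating curve has winding number zero for the constant field, so $w(c)=\omega(c)$.

If there is no charged hole, then $\omega$ is a linear form on $H_1(E)$. All the directions $\nu(c)$ lie in an open half-circle, and we lift that half-circle to $\R$.

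Otherwise there are two charged holes, and $\omega$ is divisible by their charge. By Poincar\'e duality, $\omega$ is $|\kappa|$ times the intersection number with a path between them. Lift this path to $\R^2$. With a suitable labelling $q_1,q_2$ of its endpoints, every active curve $c$ has a lift with $q_1$ on its outer side and $q_2$ on its inner side.

Fix a value of $\arg(q_2-q_1)$. Move $q_2$ to infinity in the direction $\nu(c)$, and $q_1$ in the opposite direction, keeping each on its own side of the lift. Let $\phi(c)$ be the limit of $\arg(q_2-q_1)$. This does not depend on the motion, since both sides are simply connected.

If two disjoint lifts both separate $q_1$ from $q_2$, one motion serves for both. So $\phi$ is well defined, and it agrees on disjoint curves. If $c$ and $c'$ meet once, their lifts cross exactly once, and $q_1,q_2$ lie in opposite quadrants. Move them to infinity in opposite directions inside these quadrants. The limiting argument differs by less than $\pi/2$ from each of $\phi(c)$ and $\phi(c')$. This proves \eqref{phi}.
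\end{proof}

\begin{proof}[Proof for hyperelliptic surfaces]
By \eqref{PH}, an uncharged puncture lies in a bigon of every dissection. Forget the puncture and identify the two sides of the bigon, discarding the arc if one side is a segment. This maps dissections onto the dissections of the new surface, and takes adjacent ones to equal or adjacent ones. We may therefore assume that there are no punctures.

Let $T_0$ be a symmetric dissection with $n\geq4$ arcs. Its symmetry extends to an orientation-preserving involution $\iota$ of $\Sigma$, which exchanges the lines and reverses each arc. It preserves winding numbers, since these are determined by the fact that the segments and the arcs of $T_0$ are level.

As in \cite{Du}, $\iota$ fixes every arc of every dissection $T\sim T_0$. Indeed, suppose that it fixes every arc of $T$, and let $\alpha\in T$. The component of $\Sigma_{T\setminus\{\alpha\}}$ containing $\alpha$ is a disc with two lines, or an annulus with a line and a ring. In both cases the possible replacements for $\alpha$ are its shifts in that component. Since $\iota$ commutes with this shift, it fixes them all.

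There is a separating curve $s$ with $\iota s\neq s$. If $n$ is even, $\iota$ exchanges two non-isotopic boundary components, and we take $s$ parallel to one of them. If $n$ is odd, then $n\geq5$, and we use the chain of curves $c_1,\dots,c_4$. A neighbourhood of $c_1\cup c_2\cup c_3$ has two non-isotopic boundary curves $d,d'$, exchanged by $\iota$. They cross the boundary $s_0$ of a neighbourhood of $c_3\cup c_4$, so the multitwist $D_d^{-1}D_{d'}$ does not fix $s_0$. As $\iota s_0=s_0$, we may take $s=D_ds_0$.

By \eqref{twist}, $D_s$ preserves the winding numbers of curves. So the arcs $D_s^jT_0$ have level representatives forming a symmetric dissection $T_j$. Suppose that $T_j\sim T_0$. Then $\iota$ fixes each arc of $T_j$, so $D_s^{-j}D_{\iota s}^j$ fixes each arc of $T_0$, up to sliding its ends. These arcs cut $\Sigma$ into discs, whence $D_s^j=D_{\iota s}^j$ and $j=0$. The same argument applies with any $T_i$ in place of $T_0$, since $D_s^i\iota D_s^{-i}$ does not fix $s$ either. Thus the $T_j$ lie in distinct components.
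\end{proof}

\section{Silting connected gentle algebras}\label{classification}

It remains to read off the exceptional cases from the quiver.

\begin{theorem}\label{main}
A gentle algebra $A=kQ/I$ is silting connected if and only if neither of the following holds.
\begin{enumerate}
\item $|Q_1|=2|Q_0|-1$, there are exactly $|Q_0|-2$ full cycles, and the multiset of their lengths other than $2$ is $\emptyset$, $\{1\}$, $\{3\}$ or $\{1,3\}$.
\item $A$ is derived equivalent to $\Lambda_{n,r}$ for some $n\geq4$ and $r\geq0$.
\end{enumerate}
In both cases, the basic silting objects of $\kbp$ form infinitely many mutation classes.
\end{theorem}

\begin{proof}
The surface $\Sigma_A$ has no rings, and it has the dissection $\Delta_A$. By Proposition \ref{dictionary} and Theorems \ref{surfaces} and \ref{infinite}, $G(A)$ is connected if $\Sigma_A$ is not exceptional, and has infinitely many components otherwise.

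The condition $\lambda=1$ means that $|Q_1|=2|Q_0|-1$. There is then one boundary component, and the rank is $|Q_0|=2g+p$, where $p$ is the number of full cycles. So $g=1$ if and only if $p=|Q_0|-2$. In that case $\Delta_A$ contains a nonseparating loop of span zero, whose curve has winding number $\pm1$. Hence $\Sigma_A$ is an exceptional torus exactly when it has no nonzero charges, or just the two charges $1$ and $-1$. A full cycle of length $j$ has charge $j-2$, and the charge of the boundary makes the total zero. This is condition (1).

Suppose that $\Sigma_A$ is hyperelliptic, with $r$ punctures. Forget the punctures and take a symmetric dissection, with $n\geq4$ arcs. Shift the arcs individually so that the heights are constant on each line. Replace the last arc by $r+1$ parallel copies, and move the punctures into the $r$ bigons between them by an isotopy. As the punctures are uncharged, the result is a dissection of $\Sigma_A$. By Theorem \ref{model}, it gives a tilting object with endomorphism algebra $\Lambda_{n,r}$, so (2) holds. Conversely, the surface of $\Lambda_{n,r}$ is hyperelliptic for $n\geq4$, and $G(A)$ is a derived invariant.
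\end{proof}

\begin{example}
The algebras with the single threads
\[(1,2,1,2),\quad(1,2,1,2,3,3),\quad(1,2,3,1,2,3),\quad(1,2,3,1,2,3,4,4)\]
realize the four possibilities in (1), and so are not silting connected. The algebra with thread $(1,2,1,2,3,3,4,4)$ also has genus one. It has two full cycles of length one, and it is silting connected.
\end{example}

Exceptional surfaces have positive genus and at most two lines, which gives the following consequence.

\begin{corollary}
A gentle algebra $A=kQ/I$ is silting connected if $|Q_1|\leq2|Q_0|-3$, or if its surface has genus zero. In these cases, every basic algebra derived equivalent to $A$ is the endomorphism algebra of an object obtained from $A$ by irreducible silting mutations.
\end{corollary}

\end{document}
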